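\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={6.25truein,9truein},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Vanishing of Multizeta Values over $\FF_q[t]$ at Integers of Mixed Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi proved that multizeta values over $\FF_q[t]$ of depth at least two have only trivial zeros at negative integers, and observed that both the statement and the method fail for mixed signs. For every $q$, we determine all zeros in $\ZZ^2$: the nontrivial ones form two explicit families. In higher depth, we extend Shi's theorem to all tuples in which no positive entry comes after a negative one, and we give a necessary condition for vanishing with arbitrary signs. The main tool for controlling cancellation is the action of $\mathrm{GL}_2(\FF_q)$ on truncated zeta values.
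\end{abstract}

\maketitle

\section{Introduction}

The classical multizeta values $\sum_{n_1>\cdots>n_r\geq1}n_1^{-s_1}\cdots n_r^{-s_r}$ are positive at all integer points where the series converges. Their function field analogs, introduced by Thakur \cite[Sec.~5.10]{Th04}, converge at every integer point, and there is no positivity to prevent them from vanishing.

Fix a prime power $q=p^f$. Multiples of $q-1$ are called \textit{$q$-even}, and other integers \textit{$q$-odd}. Put $K=\FF_q(t)$ and $\NN=\{0,1,2,\ldots\}$, and let $A_{d+}$ be the set of monic polynomials of degree $d$ in $\FF_q[t]$. For $s\in\ZZ$ and $\bs=(s_1,\ldots,s_r)\in\ZZ^r$, the \textit{power sums} and the \textit{multizeta values} of \textit{depth} $r$ are
\begin{equation}\label{E:mzv}
S_d(s)=\sum_{a\in A_{d+}}a^{-s},\qquad
\zeta(\bs)=\sum_{d_1>\cdots>d_r\geq0}S_{d_1}(s_1)\cdots S_{d_r}(s_r)\in\FF_q((1/t)).
\end{equation}
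If $s\leq0$, then $S_d(s)=0$ for large $d$. It can therefore happen that every term of $\zeta(\bs)$ is zero, in which case $\bs$ is called a \textit{trivial zero}.

The zeros whose entries all have the same sign are known. There are none at positive integers (Thakur \cite{Th09}). For $k>0$, $\zeta(-k)=0$ exactly when $k$ is $q$-even (Goss \cite{Go79}). In depth at least $2$, all zeros at negative integers are trivial (Shi \cite{Shi}). Shi's theorem was carried over to $v$-adic values at primes of degree one by Shen \cite{Shen}, and to curves over $\FF_p$ with at least two rational points by Sahoo and Samanta \cite{SS}.

These nonvanishing results are proved by finding a unique term of least valuation. In the remark closing \cite[\S2]{Shi}, Shi points out that there need be no such term for mixed signs, and gives the nontrivial zero $\zeta(-8,2)=0$ for $q=3$. Our main result solves the problem in depth two, with no condition on the signs or on $q$.

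\begin{thm}\label{T:two}
The nontrivial zeros of $\zeta$ in $\ZZ^2$ are exactly the points
\[
p^i\,(1-q^{e+1},\ q-1)\qquad\text{and}\qquad p^i\,(q-1,\ q^2-q+1-q^{e+2}),
\]
where $i\geq0$ and $e\geq1$.
\end{thm}

For higher depth, define the \textit{tail} of $\bs$ to be what remains after its initial run of positive entries is deleted.

\begin{thm}\label{T:higher}
Let $\bs\in\ZZ^r$ be a nontrivial zero with $r\geq3$.
\begin{itemize}
\item[(i)] The tail of $\bs$ is a nontrivial zero of depth at least $3$, and its sign pattern is not $(-,-,+)$.
\item[(ii)] The tail contains a string $(s_j)_{j\in I}$ of consecutive entries whose sum is $q$-even and which satisfies
\begin{equation}\label{E:string}
\sum_{j\in I,\ s_j<0}|s_j|\;>\;(q-1)\sum_{j\in I,\ s_j>0}s_j\;>\;0.
\end{equation}
\end{itemize}
\end{thm}

\begin{cor}\label{C:higher}
Let $r\geq3$.
\begin{itemize}
\item[(i)] If no positive entry of $\bs\in\ZZ^r$ comes after a negative one, then $\zeta(\bs)=0$ if and only if $\bs$ is a trivial zero.
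\item[(ii)] Every nontrivial zero of depth $3$ has $s_1<0<s_2$. Both signs of $s_3$ occur, for every $q$.
\item[(iii)] The number of nontrivial zeros in $[-N,N]^r$ is $O_{q,r}\big((N\log N)^{r-1}\big)$.
\end{itemize}
\end{cor}

Shi's vanishing theorem is the case of Theorem \ref{T:two} and Corollary \ref{C:higher}(i) in which all entries are negative. We do not obtain a complete list of zeros for $r\geq3$. Proposition \ref{P:examples} shows that nontrivial zeros exist in every such depth, and that the obvious continuation of the list in Theorem \ref{T:two} is already incomplete for $r=3$.

We rely on the theorems of Sheats \cite{Sheats} and Shi on the extreme terms of power sums, and on Chang's linear independence theorem \cite{Chang}. That the points in Theorem \ref{T:two} are zeros follows quickly from known product formulas (see \cite{PP}, and \cite{LT} for related identities at positive integers), and we claim no priority for these examples. The content of the theorem is that there are no others. To prove this, we substitute $t\mapsto t/(1+\theta t)$ in the equation $\zeta(\bs)=0$. Comparing the resulting equations gives information even though the leading terms cancel.

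In \S\ref{sec:main} we state the key result, Theorem \ref{T:key}, and deduce the statements above from it. Its proof occupies \S\ref{sec:proof}.

\section{Main Result}\label{sec:main}

We write $v$ for the $t$-adic valuation on $K$, and $O(t^n)$ for an element of valuation at least $n$. Put $S_{\leq d}(s)=S_0(s)+\cdots+S_d(s)$. Note that $S_d(ps)=S_d(s)^p$, so $\zeta(p\bs)=\zeta(\bs)^p$.

\subsection{Trivial Zeros and Valuations.}

For $x\in\NN$ and $y\in\ZZ\subset\ZZ_p$, write $x\preceq y$ if no base $p$ digit of $x$ exceeds the corresponding digit of $y$. By Lucas' theorem this means $\binom yx\not\equiv0\pmod p$. Write $x\prec y$ if moreover $x\neq y$. For $k>0$, a \textit{$d$-chain for $k$} is a sequence
\[
X_1\prec X_2\prec\cdots\prec X_d\prec k,\qquad X_j\in\NN,\quad X_j\equiv k \pmod{q-1}.
\]
Expanding $a^k$ and summing over the coefficients of $a$ gives
\begin{equation}\label{E:chains}
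S_d(-k)=(-1)^d\sum_{\text{$d$-chains for $k$}}\binom{k}{X_d}\binom{X_d}{X_{d-1}}\cdots\binom{X_2}{X_1}\,t^{X_1+\cdots+X_d}.
\end{equation}
In the notation of \cite{Shi}, the $X_j$ are the partial sums $m_0+\cdots+m_{j-1}$ of an element of $U_d(k)$. Let $l(k)$ be the sum of the base $q$ digits of $k$, and for $k\geq0$ put
\[
L_k=\min_{0\leq i<f}\frac{l(kp^i)}{q-1}.
\]

\begin{thm}[Sheats, Shi]\label{T:known}
Let $k>0$. A $d$-chain for $k$ exists if and only if $d\leq L_k$. In that case the largest and the smallest value of $X_1+\cdots+X_d$ are each attained by exactly one chain.
\end{thm}

The existence criterion and the statement on the largest value come from \cite{Sheats}, the former in the form given by B\"ockle \cite[Thm.~1.2(a)]{Bo}. The statement on the smallest value is \cite[Thm.~1.1]{Shi}. So for $k\geq0$ we have $S_d(-k)\neq0$ if and only if $d\leq L_k$, and the definition in the introduction takes the following form.

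\begin{defn}
A point $\bs\in\ZZ^r$ is a \textit{trivial zero} if $s_j\leq0$ and $r-j>L_{-s_j}$ for some $j$. Any other zero of $\zeta$ is \textit{nontrivial}.
\end{defn}

Put $\nu_d(s)=v(S_d(s))$ and, when $d\geq1$ and $S_d(s)\neq0$, put $\mu_d(s)=\nu_d(s)-\nu_{d-1}(s)$. Thus $\nu_d(-k)$ is the least sum of a $d$-chain for $k$. For $s>0$ the term $a=t^d$ shows that $\nu_d(s)=-ds$ and $\mu_d(s)=-s$. To handle degrees, let
\[
R_d(s)=\sum_{\deg a\leq d,\ a(0)=1}a^{-s}=t^{-ds}S_d(s)(1/t),\qquad \rho_d(s)=v(R_d(s)),
\]
so that $\deg S_d(s)=-ds-\rho_d(s)$. Then
\begin{equation}\label{E:rho}
\rho_d(s)=\min\{Y_1+\cdots+Y_d:\ 0\prec Y_1\prec\cdots\prec Y_d\preceq-s,\ \ Y_j\in\NN\text{ $q$-even}\}.
\end{equation}
For $s=-k<0$ this is Theorem \ref{T:known} with $Y_j=k-X_{d+1-j}$. For $s>0$ it follows from $R_d(s)\equiv R_d(s-p^N)\pmod{t^{p^N}}$ on taking $N$ large.

Shi showed that $\nu_d(-k)$ increases with $d$. We need the following stronger statement. Its proof uses Sheats' encoding of digits by vectors, and varies a construction in \cite[\S3.2]{Shi}.

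\begin{prop}\label{P:growth}
Let $k>0$ and $s\in\ZZ$.
\begin{itemize}
\item[(i)] $(q-1)\nu_d(-k)<k$ for $0\leq d\leq L_k$.
\item[(ii)] $\nu_{d+1}(-k)>q\,\nu_d(-k)$ for $1\leq d\leq L_k-1$.
\item[(iii)] $\rho_{d+1}(s)>q\,\rho_d(s)$ whenever $d\geq0$ and $S_{d+1}(s)\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $1\leq d\leq L_k$. It suffices to find $X\preceq k$ with $X\equiv k\pmod{q-1}$, $L_X\geq d-1$ and $qX\leq k$. Indeed, iterating then gives a $d$-chain with $X_j\leq k/q^{d+1-j}$.

For $i\in\ZZ/f\ZZ$, let $u_i$ be the sum of the base $p$ digits of $k$ in positions congruent to $i$. Let $E$ be the automorphism of $\RR^f$ given by $(E\delta)_i=p\delta_{i+1}-\delta_i$, and put $\beta=E^{-1}u$. Then $(q-1)\beta_i=\sum_{j=0}^{f-1}p^ju_{i+j}$, so $L_k=\min_i\beta_i$ and $k\equiv(q-1)\beta_0\pmod{q-1}$.

Put $\delta^0_i=\beta_i-\lfloor\beta_i\rfloor+d-1$. The entries of $E\delta^0$ are integers greater than $-1$, so they are nonnegative. Consider the vectors $\delta\in\delta^0+\NN^f$ with
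\[
(E\delta)_i\leq\max(u_i-p+1,\,0)\quad\text{for all }i.
\]
One such vector is $(\beta_i-1)_i$. Choose one with least coordinate sum. If some $(E\delta)_i$ were negative, then $\delta_i>p\delta_{i+1}\geq p\delta^0_{i+1}\geq\delta^0_i$, and we could lower $\delta_i$ by $1$. Hence $E\delta\in\NN^f$.

Write $k$ as a sum of powers of $p$, each used at most $p-1$ times. For each $i$, select the $(E\delta)_i$ smallest of the $u_i$ summands with exponent congruent to $i$, and let $X$ be the sum of all selected summands. Then $X\preceq k$, $X\equiv(q-1)\delta_0\equiv k\pmod{q-1}$ and $L_X=\min_i\delta_i\geq d-1$. Within a class, the $(n+p-1)$-th smallest summand is at least $q$ times the $n$-th smallest. Thus $qX\leq k$.

(ii) Let $Y$ be the last member of the $(d+1)$-chain for $k$ of least sum. Then $\nu_{d+1}(-k)\geq\nu_d(-k)+Y$. Also $Y>0$, $L_Y\geq d$, and every $d$-chain for $Y$ is one for $k$. So (i) gives $Y>(q-1)\nu_d(-Y)\geq(q-1)\nu_d(-k)$.

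(iii) Let $Y_1,\ldots,Y_{d+1}$ attain $\rho_{d+1}(s)$ in \eqref{E:rho}, and put $Y=Y_{d+1}$. Then $\rho_{d+1}(s)\geq\rho_d(s)+Y$. Since $0,Y_1,\ldots,Y_d$ is a $(d+1)$-chain for $Y$, part (i) provides such a chain of sum less than $Y/(q-1)$. Deleting its first member shows that $(q-1)\rho_d(s)<Y$.
\end{proof}

For $\theta\in\FF_q^\times$ we have $S_d(s)(\theta t)=\theta^{-ds}S_d(s)(t)$. Hence all exponents in the $t$-adic expansion of $S_d(s)$ are congruent to $-ds$ modulo $q-1$. Together with Proposition \ref{P:growth}, this gives the following in the range where $S_d(s)\neq0$.

\begin{cor}\label{C:slopes}
\begin{itemize}
\item[(i)] $\mu_d(s)\equiv-s\pmod{q-1}$. For $k>0$,
\[
0\leq\mu_1(-k)<\mu_2(-k)<\cdots<\mu_{\lfloor L_k\rfloor}(-k)<k/(q-1),
\]
and $\mu_1(-k)=0$ exactly when $k$ is $q$-even.
\item[(ii)] The differences $\deg S_d(s)-\deg S_{d-1}(s)$ strictly decrease with $d$ and are congruent to $-s$ modulo $q-1$. They are negative if $s>0$.
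\end{itemize}
\end{cor}

For $q$-even exponents there is a larger symmetry. Its special case $t\mapsto1/t$ is familiar from the comparison of the $t$-adic and $\infty$-adic zeta functions; see \cite{Go00}.

\begin{lemma}\label{L:GL2}
If $s$ is $q$-even and $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\mathrm{GL}_2(\FF_q)$, then
\[
S_{\leq d}(s)\Big(\frac{\alpha t+\beta}{\gamma t+\delta}\Big)=(\gamma t+\delta)^{ds}\,S_{\leq d}(s)(t).
\]
\end{lemma}

\begin{proof}
The sum of $a^{-s}$ over all nonzero $a$ of degree at most $d$ equals $-S_{\leq d}(s)$. These polynomials are permuted by $a\mapsto(\gamma t+\delta)^d\,a\big(\frac{\alpha t+\beta}{\gamma t+\delta}\big)$.
\end{proof}

Let $k>0$ be $q$-even, so that $L_k$ is a positive integer. By Goss' theorem, $S_{\leq d}(-k)=-\sum_{j>d}S_j(-k)$. This is zero for $d\geq L_k$. For $0\leq d<L_k$, Corollary \ref{C:slopes} and Lemma \ref{L:GL2} give
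\begin{equation}\label{E:partial}
v(S_{\leq d}(-k))=\nu_{d+1}(-k),\qquad \deg S_{\leq d}(-k)=dk-\nu_{d+1}(-k).
\end{equation}

\subsection{Necessary Conditions for Vanishing.}

Let $\zeta_{<N}$ and $\zeta_{\geq N}$ denote the sum \eqref{E:mzv} restricted to $d_1<N$ and to $d_r\geq N$ respectively. On the empty tuple all these sums equal $1$.

\begin{lemma}\label{L:strip}
Suppose $s_1,\ldots,s_n>0\geq s_{n+1}$. If $\zeta(\bs)$ is zero, or merely algebraic over $K$, then $\zeta(s_{j+1},\ldots,s_r)=0$ for $1\leq j\leq n$.
\end{lemma}

\begin{proof}
Multizeta values at positive integers are nonzero \cite[Thm.~4]{Th09}. By \cite[Thm.~2.2.1]{Chang}, such values of distinct weights $\sum s_i$, together with $1$, are linearly independent over $\overline K$. This applies to $\zeta(s_1,\ldots,s_j)$, $0\leq j\leq n$. The relations
\[
\zeta(s_1,\ldots,s_j)=\sum_{i=0}^j\zeta_{\geq N}(s_1,\ldots,s_i)\,\zeta_{<N}(s_{i+1},\ldots,s_j)
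\]
are unitriangular over $K$, so the $\zeta_{\geq N}(s_1,\ldots,s_j)$, $0\leq j\leq n$, are independent as well. For $N>L_{-s_{n+1}}$ we have
\[
\zeta(\bs)=\sum_{j=0}^n\zeta_{\geq N}(s_1,\ldots,s_j)\,\zeta_{<N}(s_{j+1},\ldots,s_r).
\]
Hence $\zeta_{<N}(s_{j+1},\ldots,s_r)=0$ for $1\leq j\leq n$. Now let $N\to\infty$.
\end{proof}

\begin{prop}\label{P:tie}
Let $\bs$ be a nontrivial zero with $r\geq2$ and $s_1\leq0$. Then there are an interval $I\subset\{1,\ldots,r\}$ and integers $e_j\geq1$ with $S_{e_j}(s_j)\neq0$ such that
\begin{equation}\label{E:tie}
\sum_{j\in I}\mu_{e_j}(s_j)=0,
\end{equation}
$\sum_{j\in I}s_j$ is $q$-even, and \eqref{E:string} holds.
\end{prop}

\begin{proof}
Put $V(\bd)=\sum_j\nu_{d_j}(s_j)$. In general let $\mathcal D$ be the set of tuples $d_1>\cdots>d_r\geq0$ with $V(\bd)<\infty$. If $s_r$ is negative and $q$-even, use instead the tuples $d_1>\cdots>d_{r-1}=d_r\geq1$ with $V(\bd)<\infty$. In both cases $\mathcal D$ is finite and nonempty, and $\zeta(\bs)$ is a sum over $\bd\in\mathcal D$ of terms of valuation $V(\bd)$. In the second case one sees this by summing over the last index in \eqref{E:mzv} and using \eqref{E:partial}.

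Since $\zeta(\bs)=0$, the function $V$ has two distinct minimizers $\bd$ and $\bd'$. We may assume that $M=\max_j(d_j'-d_j)>0$. Let $I$ be a maximal interval on which $d'_j-d_j=M$, and let $\mathbf 1_I$ be its indicator vector. Then $\bd+\mathbf 1_I$ and $\bd'-\mathbf 1_I$ lie in $\mathcal D$. Each $\nu_d(s_j)$ is convex in $d$, so
\[
V(\bd+\mathbf 1_I)+V(\bd'-\mathbf 1_I)\leq V(\bd)+V(\bd').
\]
Thus $\bd+\mathbf 1_I$ is also a minimizer, which is \eqref{E:tie} with $e_j=d_j+1$.

No $s_j$ with $j\in I$ is zero. By Corollary \ref{C:slopes}(i) and the choice of $\mathcal D$, a negative $s_j$ contributes to \eqref{E:tie} a number strictly between $0$ and $|s_j|/(q-1)$. A positive $s_j$ contributes $-s_j$. This gives \eqref{E:string}. Reducing \eqref{E:tie} modulo $q-1$ shows that $\sum_{j\in I}s_j$ is $q$-even.
\end{proof}

\begin{prop}\label{P:parity}
Suppose that $\bs$ is not a trivial zero and that $s_1,\ldots,s_n<0<s_{n+1},\ldots,s_r$ with $n<r$. Then $\zeta(\bs)\neq0$ in each of the following cases:
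\begin{itemize}
\item[(i)] $n=1$ and $s_1$ is $q$-odd;
\item[(ii)] $n=2$ and $s_1$ is $q$-even;
\item[(iii)] $n=r-1$ and one of $s_1,\ldots,s_{n-1}$ is $q$-odd.
\end{itemize}
\end{prop}

\begin{proof}
By Corollary \ref{C:slopes}(ii), $T_d:=\zeta_{<d}(s_{n+1},\ldots,s_r)$ is nonzero and has constant degree for $d\geq r-n$. It is zero for smaller $d$.

(i) Here $\zeta(\bs)=\sum_dS_d(s_1)T_d$. The successive differences of the degrees of the nonzero terms are decreasing and $q$-odd, hence nonzero. So there is a unique term of largest degree.

(ii) Here $\zeta(\bs)=-\sum_dS_{\leq d}(s_1)S_d(s_2)T_d$, where $d$ runs over the nonempty range $r-2\leq d\leq\min(L_{-s_1}-1,L_{-s_2})$. By \eqref{E:partial}, the successive differences of $\deg S_{\leq d}(s_1)$ are positive, decreasing and $q$-even. If $s_2$ is $q$-odd, we conclude as in (i). If $s_2$ is $q$-even, then \eqref{E:partial} shows that the degree of $S_d(s_2)=S_{\leq d}(s_2)-S_{\leq d-1}(s_2)$ is nondecreasing for $d\leq L_{-s_2}$. So the last term has strictly largest degree.

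(iii) For $y\geq0$ and $0\leq i<n$, let $\bd(y,i)$ be the tuple $(y+r-1,\ldots,y+1,y)$ with $1$ added to each of its first $i$ entries. Let $V(y,i)$ be the valuation of the corresponding term of \eqref{E:mzv}. When $y\geq1$ and this term is nonzero,
\begin{equation}\label{E:step}
V(y,i)-V(y-1,i)=\sum_{j\leq i}\mu_{y+r-j+1}(s_j)+\sum_{i<j\leq n}\mu_{y+r-j}(s_j)-s_r.
\end{equation}
Among the nonzero terms with $d_r=y$, the term $\bd(y,0)$ has strictly least valuation. Suppose $\zeta(\bs)=0$. As \eqref{E:step} increases with $y$, it must vanish for $i=0$ and some $y=x\geq1$. In particular $s_1+\cdots+s_r$ is $q$-even.

Now let $i$ be the least index with $s_i$ $q$-odd, so that $0<i<n$. The exponents of $t$ in the term $\bd$ are congruent to $-\sum_jd_js_j$ modulo $q-1$, and
\[
\sum_jd_js_j\equiv\sum_j(r-j)s_j+\sum_{j\leq n}(d_j-d_{j+1}-1)(s_1+\cdots+s_j)\pmod{q-1}.
\]
The terms belonging to any one residue class must add up to zero. All the $\bd(y,i)$ belong to the same class. Any $\bd$ in that class has $d_j-d_{j+1}\geq2$ for some $j\geq i$, so $\bd\geq\bd(d_r,i)$ entrywise. By Corollary \ref{C:slopes}(i), the difference \eqref{E:step} is negative for $y<x$ and positive for $y\geq x$. Hence $\bd(x-1,i)$ is the unique term of least valuation in its class. It is nonzero because $\bd(x-1,i)\leq\bd(x,0)$, and this is a contradiction.
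\end{proof}

\subsection{Existence of Nontrivial Zeros.}

Put $t_j=t^{q^j}$ and $\ell_d=(t-t_1)\cdots(t-t_d)$. The following formulas are specializations of known formulas for twisted power sums (see \cite{PP}). We include the short proof.

\begin{lemma}\label{L:product}
For $d,m,n,n_1,\ldots,n_q\in\NN$,
\begin{align*}
S_{\leq d}(q^m-q^{n_1}-\cdots-q^{n_q})&=\prod_{j=m}^{m+d-1}\frac{(t_{n_1}-t_j)\cdots(t_{n_q}-t_j)}{t_m-t_{j+1}},\\
S_d(q^m-q^n)&=\prod_{j=m}^{m+d-1}\frac{t_n-t_j}{t_m-t_{j+1}}.
\end{align*}
\end{lemma}

\begin{proof}
Let $H=\sum a(z_1)\cdots a(z_q)/a(t)$, summed over the monic $a$ of degree at most $d$. At $z_1=t_j$, the value of $-H$ is the sum of
\[
\big(a(t_0)\cdots a(t_{j-1})\big)^{q-1}a(z_2)\cdots a(z_q)
\]
over all $a$ of degree at most $d$. For $j<d$ the summand has degree less than $(d+1)(q-1)$ in the $d+1$ coefficients of $a$, so the sum vanishes. Now $H$ is symmetric and has degree at most $d$ in each $z_i$. Its coefficient of $(z_1\cdots z_q)^d$ is $S_d(1)$, which equals $1/\ell_d$ by Carlitz \cite{Ca}. Therefore
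\[
H=\ell_d^{-1}\prod_{i=1}^q\prod_{j=0}^{d-1}(z_i-t_j).
\]
Replacing $t$ by $t_m$ and $z_i$ by $t_{n_i}$ gives the first formula. For the second, take the coefficient of $(z_2\cdots z_q)^d$ before substituting.
\end{proof}

In particular, using $q-1=q^2-(q-1)q-1$ for the middle formula, we get
\begin{equation}\label{E:special}
S_d(q-1)=\ell_d^{1-q},\qquad S_{\leq d}(q-1)=\frac{\ell_{d+1}}{\ell_1\ell_d^q},\qquad \deg S_d(q^m-1)=q^m-q^{m+d}
\end{equation}
for $m\geq1$. For $h\geq0$ and $e\geq1$, set
\[
k_{h,e}=q-1+q^{h+1}(q^e-1).
\]
Lemma \ref{L:product} with $m=h+1$ and $(n_1,\ldots,n_q)=(0,\ldots,0,h+1+e)$ gives the first of the following identities. The second follows from the lemma's formula for $S_d$ and \eqref{E:special}.
\begin{align}
S_{\leq d}(-k_{h,e})\,S_{d+h}(q-1)&=S_h(q-1)\,S_d(1-q^e)^{q^{h+1}},\label{E:A}\\
S_{d+1}(1-q^{e+1})\,S_{\leq d}(q-1)&=S_1(1-q^{e+1})\,S_d(1-q^e)^q.\label{E:B}
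\end{align}

For $k>0$ $q$-even, $s>0$ and $h\geq0$, consider the finite sum
\[
F_h(k,s)=\sum_{d\geq0}S_{\leq d}(-k)\,S_{d+h}(s).
\]
Then $\zeta(-k,s)=-F_0(k,s)$ and $\zeta(s,-k)=F_1(k,s)$. The sum $F_2$ will appear in depth three. Our key result treats all $h$ at once.

\begin{thm}\label{T:key}
$F_h(k,s)=0$ if and only if $(k,s)=p^i(k_{h,e},\,q-1)$ for some $i\geq0$ and $e\geq1$.
\end{thm}

We prove this in \S\ref{sec:proof}, and first draw the consequences.

\begin{proof}[Proof of Theorem \ref{T:two}]
Let $(s_1,s_2)$ be a nontrivial zero. If $s_1\leq0$, then $s_1<0<s_2$ by Proposition \ref{P:tie}, and $s_1$ is $q$-even by Proposition \ref{P:parity}(i). If $s_1>0$, then $s_2\leq0$ by Thakur's theorem and $\zeta(s_2)=0$ by Lemma \ref{L:strip}, so $s_2$ is negative and $q$-even. The cases $h=0$ and $h=1$ of Theorem \ref{T:key} now give the two families. Their members are not trivial zeros, since $L_k\geq1$ for every $q$-even $k>0$.
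\end{proof}

\begin{proof}[Proof of Theorem \ref{T:higher}]
We first show that $\zeta(s,s_2,s_3)\neq0$ if $s>0$ and $(s_2,s_3)$ is one of the points in Theorem \ref{T:two}. Raise \eqref{E:B}, or \eqref{E:A} with $h=1$, to the power $p^i$. This gives
\[
S_{j+1}(s_2)S_{\leq j}(s_3)=S_1(s_2)\,S_j(-k)\qquad(j\geq0),
\]
where $k$ is $q^e-1$ times a power of $p$, and $S_1(s_2)\neq0$. Hence
\[
\zeta(s,s_2,s_3)=\sum_{d\geq0}S_{d+2}(s)\sum_{j=0}^dS_{j+1}(s_2)S_{\leq j}(s_3)=S_1(s_2)\,F_2(k,s).
\]
The numbers $k_{2,e'}$ are prime to $p$, and their base $q$ digits show that none equals $q^e-1$. So $F_2(k,s)\neq0$ by Theorem \ref{T:key}.

Now let $\bs$ be a nontrivial zero with $r\geq3$, whose initial run of positive entries has length $n$. Then $n<r$ by Thakur's theorem. By Lemma \ref{L:strip}, $(s_j,\ldots,s_r)$ is a zero for every $j\leq n+1$, and it is nontrivial because $\bs$ is. If $n\geq r-2$, the cases $j=r-2$ and $j=r-1$ contradict the previous paragraph. So the tail is a nontrivial zero of depth at least $3$. Parts (ii) and (iii) of Proposition \ref{P:parity} exclude the pattern $(-,-,+)$, and Proposition \ref{P:tie} supplies the string.
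\end{proof}

The next proposition shows that some restriction on the signs is needed in every depth.

\begin{prop}\label{P:examples}
The following are nontrivial zeros:
\begin{itemize}
\item[(i)] $\big(1-q^n,\ q-1,\ (q-1)q,\ \ldots,\ (q-1)q^{r-2}\big)$ for $n\geq r\geq2$;
\item[(ii)] $\big(1-q^2-(q-1)q^3,\ (q-1)q,\ q-1\big)$;
\item[(iii)] $(q-1)\cdot\big(1-q^4,\ q^2,\ -1-q^2\big)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By \eqref{E:A} with $h=0$, we have $\zeta(1-q^n,q-1,q\bu)=-\zeta(1-q^{n-1},\bu)^q$ for $n\geq2$ and any tuple $\bu$. By induction the value in question is, up to sign, a power of $\zeta(1-q^{n-r+1})=0$. The zero is nontrivial because $L_{q^n-1}=n$.

(ii), (iii) In both cases $\zeta(\bs)=-\sum_{d\geq1}S_{\leq d}(s_1)S_d(s_2)S_{\leq d-1}(s_3)$. By Lemma \ref{L:product}, exactly the terms $d=1$ and $d=2$ are nonzero. With $u=t-t_2$, their ratio is the product of the following three factors.
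\[
\begin{array}{c|ccc}
 & S_{\leq2}(s_1)/S_{\leq1}(s_1) & S_2(s_2)/S_1(s_2) & S_{\leq1}(s_3)\\ \hline
\text{(ii)} & -\ell_1^q\,u^{q^2-q-1} & u^{q-q^2} & u\,\ell_1^{-q}\rule{0pt}{3ex}\\
\text{(iii)} & u^{(q-1)(q^2-1)} & u^{-(q-1)q^2} & -u^{q-1}\rule{0pt}{3ex}
\end{array}
\]
In each row the product is $-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:higher}]
In a nontrivial zero only the last entry can be $0$. So by Theorem \ref{T:higher} the tail starts with a negative entry and contains a positive one, which gives (i). Part (ii) follows from this, Theorem \ref{T:higher}(i) and Proposition \ref{P:examples}. For (iii), apply \eqref{E:tie} to the tail. It determines one positive entry of $\bs$ from the other $r-1$ entries, the interval $I$, and the numbers $e_j$ attached to negative entries. These satisfy $e_j\leq L_{-s_j}\leq1+\log_qN$.
\end{proof}

\section{Proof of Theorem \ref{T:key}}\label{sec:proof}

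Since $F_h(pk,ps)=F_h(k,s)^p$, we may assume that $k$ and $s$ are not both divisible by $p$. Summing \eqref{E:A} over $d$ gives
\[
F_h(k_{h,e},q-1)=S_h(q-1)\,\zeta(1-q^e)^{q^{h+1}}=0.
\]
For the converse, assume from now on that $F_h(k,s)=0$. We determine $s$ by working at the place $t$, and then $k$ by working at infinity.

\subsection{Set up.}

Write $L=L_k$, $P_d=S_{\leq d}(-k)$, $R_d=R_d(s)$, $\rho_d=\rho_d(s)$, and $\sigma_j=\mu_{j+1}(-k)$ for $0\leq j<L$. By Corollary \ref{C:slopes}, the $\sigma_j$ are $q$-even and
\begin{equation}\label{E:sigma}
0=\sigma_0<\sigma_1<\cdots<\sigma_{L-1}<k/(q-1).
\end{equation}
By \eqref{E:partial}, the nonzero terms of $F_h(k,s)$ have valuations
\[
v(P_dS_{d+h}(s))=-hs+\sum_{j=1}^d(\sigma_j-s)\qquad(0\leq d<L).
\]
The minimum must be attained twice. Hence $s=\sigma_b$ for some $1\leq b<L$. In particular $s$ is $q$-even and $s<k$. The minimum is attained exactly at $d=b-1$ and $d=b$, and equals
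\[
\kappa=-hs-D,\qquad\text{where } D=\sum_{j=1}^{b-1}(s-\sigma_j)\geq0.
\]

Let $Q_d=S_{\leq d}(s)$ and $Q_{-1}=0$, and define
\[
\Phi(x)=\sum_{d=0}^{L-1}P_dQ_{d+h}\,x^d,\qquad \Psi(x)=\sum_{d=0}^{L-1}P_dQ_{d+h-1}\,x^d.
\]
Our assumption says that $\Phi(1)=\Psi(1)$. Call this common value $\eta$. Since $v(Q_d)=-ds$ for $d\geq0$, the coefficients of $\Psi$ have valuation at least $\kappa+s$. The coefficients $\phi_d$ of $\Phi$ have valuation at least $\kappa$, with equality exactly for $d=b-1$ and $d=b$.

\begin{lemma}\label{L:eta}
We have $v(\eta)=s+\rho_h$ and $v(\Phi'(1))=\kappa$.
\end{lemma}

\begin{proof}
In $Q_d$, separate the polynomials divisible by $t$ from the others. As $s$ is $q$-even, the others may be rescaled to have constant term $1$. This gives
\begin{equation}\label{E:Q}
Q_d=t^{-s}Q_{d-1}+R_d\qquad(d\geq0).
\end{equation}
Hence $(1-t^{-s})\eta=\Phi(1)-t^{-s}\Psi(1)=\sum_dP_dR_{d+h}$. The valuations of the terms on the right strictly increase with $d$, starting from $\rho_h$. So $v(\eta)=s+\rho_h$, which exceeds $\kappa$. In
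\[
\Phi'(1)=(b-1)\eta+\sum_d(d-b+1)\phi_d,
\]
the term $\phi_b$ therefore has valuation $\kappa$, and all other terms have larger valuation.
\end{proof}

\subsection{Change of variable.}

Let $w$ be the largest power of $p$ dividing $k-s$.

\begin{prop}\label{P:change}
We have $p\nmid ks$ and
\begin{equation}\label{E:w}
w=1+(h+1)s+\rho_h+D.
\end{equation}
Moreover, every $j$ with $1\leq j\leq s$ and $j\preceq-s$ satisfies $j\equiv1\pmod{q-1}$.
\end{prop}

\begin{proof}
Take $\theta\in\FF_q^\times$ and put $\lambda=1+\theta t$ and $x=\lambda^{s-k}$, so that $v(x-1)=w$. By Lemma \ref{L:GL2}, the substitution $t\mapsto t/\lambda$ multiplies $P_d$ by $\lambda^{-dk}$ and $Q_d$ by $\lambda^{ds}$. It therefore turns the identity $\Phi(1)=\Psi(1)$ in $K$ into
\[
\Phi(x)=\lambda^{-s}\Psi(x).
\]
Combining the two identities and using Lemma \ref{L:eta}, we find
\begin{equation}\label{E:main}
\begin{split}
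\eta\,(\lambda^{-s}-1)&=\big(\Phi(x)-\Phi(1)\big)-\lambda^{-s}\big(\Psi(x)-\Psi(1)\big)\\
&=(x-1)\big(\Phi'(1)+O(t^{\kappa+w})+O(t^{\kappa+s})\big)\\
&=(x-1)\,\Phi'(1)\big(1+O(t^{\min(w,s)})\big).
\end{split}
\end{equation}
Taking valuations gives $w=v(\lambda^{-s}-1)+(h+1)s+\rho_h+D>s$. Thus $p\mid k-s$, and our normalization forces $p\nmid ks$. Then $v(\lambda^{-s}-1)=1$, which proves \eqref{E:w}.

Put $c=(s-k)/w$, an integer prime to $p$. Then $x-1=c\,\theta^wt^w(1+O(t^w))$. The element $G=c\,t^w\Phi'(1)/\eta$ has valuation $1$ and does not depend on $\theta$. Since $w>s$, equation \eqref{E:main} yields
\[
(1+\theta t)^{-s}-1\equiv\theta^wG\pmod{t^{s+1}}\qquad\text{for all }\theta\in\FF_q^\times.
\]
Compare the coefficients of $t^j$ for $1\leq j\leq s$. If $\binom{-s}{j}\not\equiv0\pmod p$, then $\theta^{j-w}$ is independent of $\theta$, so $j\equiv w\pmod{q-1}$. This applies in particular to $j=1$, and the last assertion follows.
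\end{proof}

\subsection{Determination of $s$.}

We show that $s=q-1$ and $b=1$. The last assertion of Proposition \ref{P:change} is empty for $q=2$, so that case needs its own argument.

\subsubsection{The case $q>2$.}

Let $g$ be the largest power of $p$ dividing $s+1$. If $g=1$, the units digit of $-s$ is at least $2$. If $g>1$, the units digit is $1$ and the digit of $-s$ at $g$ is nonzero. In both cases $g\preceq-s$ and $g+1\preceq-s$. These two numbers are not both congruent to $1$ modulo $q-1$, so $g\geq s$ by Proposition \ref{P:change}. As $s\geq2$ and $g\mid s+1$, we get $s=g-1$. Since $s$ is $q$-even, $s=q^m-1$ for some $m\geq1$.

From $w>s$ we get $q^m\mid w$, so $k\equiv-1\pmod{q^m}$ and $q^m-1\prec k$. In any chain for $k$, each step raises the base $q$ digit sum by at least $q-1$, so $X_{j+1}\geq q^j-1$. The chain $0\prec q-1\prec\cdots\prec q^m-1$ attains all these bounds. Hence $\sigma_j=q^j-1$ for $j\leq m$, and $b=m$.

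By \eqref{E:special}, $hs+\rho_h=q^{m+h}-q^m$. So \eqref{E:w} becomes
\[
w=q^{m+h}+\sum_{j=1}^{m-1}(q^m-q^j).
\]
If $m\geq2$, then $w\equiv-q\pmod{q^2}$, contradicting $q^m\mid w$. Thus $m=1$.

\subsubsection{The case $q=2$.}

Write $k=g_1+\cdots+g_L$ with powers of two $1=g_1<\cdots<g_L$. In a chain for $k$, the member $X_{j+1}$ is a sum of at least $j$ of these powers. It follows that $\sigma_j=g_1+\cdots+g_j$, and hence $w=g_{b+1}$. We compute the valuation of
\[
Z=\sum_dP_d\,t^{-ds}
\]
in two ways.

First, \eqref{E:Q} gives $t^{ds}S_d(s)=1+\sum_{j=1}^dt^{js}(R_j-R_{j-1})$. As $d\to\infty$ this converges to a unit $C\in\FF_2[[t]]$, and $v(C-t^{ds}S_d(s))=(d+1)s+\rho_d$. Since $F_h(k,s)=0$,
\[
CZ=\sum_dP_d\,t^{-ds}\big(C-t^{(d+h)s}S_{d+h}(s)\big).
\]
The $d$-th term has valuation $v(P_d)+(h+1)s+\rho_{d+h}$, which strictly increases with $d$. By \eqref{E:w},
\begin{equation}\label{E:Z}
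v(Z)=(h+1)s+\rho_h=w-1-D.
\end{equation}

Second, all coefficients in \eqref{E:chains} equal $1$. When \eqref{E:chains} is summed over $d$, each chain starting with $0$ cancels the chain obtained by deleting that $0$. So $P_d$ is the sum of $t^{X_1+\cdots+X_d}$ over the $d$-chains with $X_1>0$, and
\[
Z=\sum_{d\geq0}\ \sum_{0\prec X_1\prec\cdots\prec X_d\prec k}t^{(X_1-s)+\cdots+(X_d-s)}.
\]
We have $0\prec s\prec k$. The chains all of whose members are comparable with $s$ under $\preceq$ cancel in pairs, by inserting or deleting $s$.

Consider any other chain. It does not contain $s$. Let $X_1,\ldots,X_i$ be its members with $X_j\prec s$, so that $0\leq i\leq b-1$ and $X_j\geq\sigma_j$. There is at least one further member. Each further member has a binary summand at least $w>s$, and $X_{i+1}\geq\sigma_i+w$. So the exponent of the chain is at least
\[
\varepsilon_i=\sum_{j=1}^i(\sigma_j-s)+\sigma_i+w-s,
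\]
with equality exactly for the chain $\sigma_1,\ldots,\sigma_i,\sigma_i+w$. This chain is not among the cancelled ones. For $1\leq i\leq b-1$ we have
\[
\varepsilon_i-\varepsilon_{i-1}=g_i-(s-\sigma_i)\leq g_i-g_{i+1}<0.
\]
Hence $v(Z)=\varepsilon_{b-1}=w-g_b-D$. Comparison with \eqref{E:Z} gives $g_b=1$. Thus $b=1$ and $s=1$.

\subsection{Determination of $k$.}

For every $q$ we now have $s=q-1$ and $D=0$. By \eqref{E:special} and \eqref{E:w}, $w=q^{h+1}$. So
\[
k=q-1+q^{h+1}n\qquad\text{for some }n\geq1.
\]
By \eqref{E:partial} and \eqref{E:special}, for $1\leq e<L$ we have
\[
\deg\big(P_eS_{e+h}(s)\big)-\deg\big(P_{e-1}S_{e+h-1}(s)\big)=k-\sigma_e-(q-1)q^{e+h}.
\]
This strictly decreases with $e$. The largest degree among the terms of $F_h(k,s)$ must be attained twice, so for some $1\leq e<L$,
\begin{equation}\label{E:infty}
k-\sigma_e=(q-1)q^{e+h}.
\end{equation}
Also $l(k)\geq(q-1)L\geq(q-1)(e+1)$, which means that
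\begin{equation}\label{E:digits}
l(n)\geq(q-1)e.
\end{equation}

We claim that $n<q^e$. If $q=2$, then $\sigma_e<g_{e+1}\leq k-\sigma_e$. So \eqref{E:infty} gives $k<2^{e+h+1}$, and the claim follows. If $q\geq3$, then \eqref{E:sigma} and \eqref{E:infty} give
\[
k<\frac{(q-1)^2}{q-2}\,q^{e+h}\leq(q+1)q^{e+h},
\]
so $n<q^e+q^{e-1}$. If $n$ were at least $q^e$, we would have $l(n)\leq1+(q-1)(e-1)$, contradicting \eqref{E:digits}. This proves the claim.

The only $n<q^e$ satisfying \eqref{E:digits} is $q^e-1$. Therefore $k=k_{h,e}$, and Theorem \ref{T:key} is proved. \qed

\begin{thebibliography}{Tha09}

\bibitem[B\"oc13]{Bo} G.~B\"ockle, \emph{The distribution of the zeros of the Goss zeta-function for $A=\FF_2[x,y]/(y^2+y+x^3+x+1)$}, Math. Z. \textbf{275} (2013), 835--861.

\bibitem[Car35]{Ca} L.~Carlitz, \emph{On certain functions connected with polynomials in a Galois field}, Duke Math. J. \textbf{1} (1935), 137--168.

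\bibitem[Cha14]{Chang} C.-Y.~Chang, \emph{Linear independence of monomials of multizeta values in positive characteristic}, Compos. Math. \textbf{150} (2014), 1789--1808.

\bibitem[Gos79]{Go79} D.~Goss, \emph{$v$-adic zeta functions, $L$-series and measures for function fields}, Invent. Math. \textbf{55} (1979), 107--119.

\bibitem[Gos00]{Go00} D.~Goss, \emph{A Riemann hypothesis for characteristic $p$ $L$-functions}, J. Number Theory \textbf{82} (2000), 299--322.

\bibitem[LT14]{LT} J.~A.~Lara Rodr\'iguez and D.~S.~Thakur, \emph{Zeta-like multizeta values for $\FF_q[t]$}, Indian J. Pure Appl. Math. \textbf{45} (2014), 787--801.

\bibitem[PP15]{PP} F.~Pellarin and R.~Perkins, \emph{On twisted $A$-harmonic sums and Carlitz finite zeta values}, arXiv:1512.05953.

\bibitem[SS26]{SS} J.~Sahoo and B.~Samanta, \emph{Vanishing of multiple zeta values over global function fields}, arXiv:2612.09068.

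\bibitem[She98]{Sheats} J.~T.~Sheats, \emph{The Riemann hypothesis for the Goss zeta function for $\FF_q[T]$}, J. Number Theory \textbf{71} (1998), 121--157.

\bibitem[She22]{Shen} Q.~Shen, \emph{Zero distribution of $v$-adic multiple zeta values over $\FF_q(t)$}, Int. J. Number Theory \textbf{18} (2022), 131--139.

\bibitem[Shi22]{Shi} S.~Shi, \emph{Vanishing of multizeta values over $\FF_q[t]$ at negative integers}, Canad. Math. Bull. \textbf{65} (2022), 9--29; arXiv:2003.12242.

\bibitem[Tha04]{Th04} D.~S.~Thakur, \emph{Function field arithmetic}, World Scientific, River Edge, NJ, 2004.

\bibitem[Tha09]{Th09} D.~S.~Thakur, \emph{Power sums with applications to multizeta and zeta zero distribution for $\FF_q[t]$}, Finite Fields Appl. \textbf{15} (2009), 534--552.

\end{thebibliography}

\end{document}
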